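\documentclass[a4paper]{jpconf}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\def\epsk{\varepsilon_K}
\def\kpnn{K^+\to \pi^+\nu\bar\nu}
\def\kLpnn{K_L\to \pi^0\nu\bar\nu}
\def\bsmm{B_s\to\mu^+\mu^-}
\def\rtt{\rho_{tt}}
\def\rtc{\rho_{tc}}
\def\rct{\rho_{ct}}
\def\rcc{\rho_{cc}}
\def\mH{m_{H^+}}
\def\Rp{{\cal R}_\nu^+}
\def\Rz{{\cal R}_\nu^0}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{Sharp bound on $\kpnn$ and a critical charged Higgs mass in general 2HDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find in closed form the largest CP-conserving $\kpnn$ amplitude that the extra top Yukawa couplings of the general two Higgs doublet model can generate at one loop, given $\epsk$ and $B_s$-$\bar B_s$ mixing. The bound holds for arbitrary phases and is attained. It rises with the charged Higgs mass and diverges at a critical mass, about $1.3$ TeV for present data. Together with $\Delta M_K$, it turns an excess in $\kpnn$ into a finite mass window: a $40\%$ excess requires $1.0~{\rm TeV}<\mH<24$ TeV. These results neglect terms proportional to $m_c\rtc$, whose effect we bound separately. We also derive the anti-correlation with $\bsmm$, so far known from numerical studies, and show that both it and the lower mass limit can be evaded if a coupling $\rcc\sim0.1$ is added.
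\end{abstract}

\section{Introduction}
A second Higgs doublet \cite{Lee} that is not restricted by a discrete symmetry brings with it new Yukawa matrices $\rho^{u,d,\ell}$ \cite{Hou,DH}. We consider this general two Higgs doublet model (2HDM) with the ansatz of Refs.~\cite{Kumar,HK}, in which $\rho^d=\rho^\ell=0$ and the charged scalar couples as
\begin{align}\label{eq:L}
{\cal L}=\bar u_i(\rho^{u\dagger}V)_{ij}P_L\,d_j\,H^+ + {\rm h.c.},\qquad
\rho^u=\begin{pmatrix}0&0&0\\0&0&\rct\\0&\rtc&\rtt\end{pmatrix}.
\end{align}
Here $V$ is the CKM matrix and the three couplings are complex. We write $\Rp$ and $\Rz$ for the rates of $\kpnn$ and $\kLpnn$ divided by their Standard Model (SM) values.

Rare kaon decays in the general 2HDM were studied in Refs.~\cite{CN,IO,KM}. In particular, Iguro and Omura \cite{IO} noticed a region where $\kpnn$ is enhanced while $\kLpnn$ and $\bsmm$ are suppressed. The closest work to ours is that of Hou and Kumar \cite{Kumar,HK}, who scanned the couplings at two masses under B physics and $\epsk$ constraints. They found $\Rp\lesssim1.2$ and $\Rz\gtrsim0.9$ at $\mH=400$ GeV. At $1$ TeV they found that $\Rp$ reaches the experimental limit, with $\Rz\gtrsim0.8$ and an anti-correlation with $\bsmm$. They proposed this pattern as a probe of the $H^+$ mass scale. A scan, however, can miss narrow regions of cancellation, and two masses do not tell us which masses a given excess excludes. The question is timely, as NA62 now measures ${\cal B}(\kpnn)=(9.6^{+1.9}_{-1.8})\times10^{-11}$ \cite{NA62}.

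In this article we solve the problem analytically. We obtain
(i) the optimal bound from $\epsk$ and $B_s$ mixing at every mass, and the critical mass at which it disappears,
(ii) lower and upper limits on $\mH$ from an excess in $\kpnn$,
(iii) the equation of the anti-correlation with $\bsmm$, and
(iv) a family with $\rcc\neq0$ in which a light $H^+$ gives a large excess.
Two ideas have precedents. Blanke \cite{Blanke} showed that $\epsk$ confines $K\to\pi\nu\bar\nu$ to branches when the new mixing amplitude has twice the phase of the new decay amplitude. Relations among flavor transitions that follow from factorized couplings were studied in Ref.~\cite{ROFV}.

We work at one loop and at fixed $V$, and give the $H^+$ boxes the QCD factor of the SM top box. Light quark masses are dropped in the $H^+$ loops until Sec.~\ref{sec:mc}; for $\rtc=0$ this is no approximation. All numbers are direct evaluations of the formulas shown.

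\section{Results}
\subsection{Charged Higgs amplitudes}
With $\lambda_t=\sqrt2\,m_t/v$, define
\begin{align}\label{eq:xi}
\xi_j=\frac1{\lambda_t}\Big(\rtt^*+\frac{V_{cj}}{V_{tj}}\rct^*\Big),\qquad
h_K=\xi_s^*\xi_d,\qquad h_B=\xi_s^*\xi_b,\qquad r=\frac{|\rtc|^2}{\lambda_t^2}.
\end{align}
The one-loop amplitudes are known \cite{CKG,HK}. The $Z$ penguin shifts the SM function $X$ of $s\to d\nu\bar\nu$ by $Ch_K$, and the function $Y$ of $\bsmm$ by $z\equiv Ch_B$. The boxes shift the top function $S_0$ of $K^0$ mixing ($i=K$) and of $B_s$ mixing ($i=B$) by
\begin{align}\label{eq:box}
\delta S_i=2Gh_i+F_2h_i^2+2F_1rh_i+F_0r^2 .
\end{align}
To write the loop functions, let $\mu=\mH^2/m_t^2$, $w=m_W^2/m_t^2$ and
\begin{align}
\phi=\frac{x}{x+\mu},\qquad g=\frac{x+4w}{x+w},\qquad \av f=\int_0^\infty\frac{f\,dx}{(1+x)^2}.
\end{align}
Then
\begin{align}
C=\frac{\av\phi}{8w},\qquad G=\frac{\av{\phi g}}{4w},\qquad
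F_n=\frac1{4w}\int_0^\infty\Big(\frac{x}{1+x}\Big)^n\frac{dx}{(x+\mu)^2}.
\end{align}
With $J(\mu)=(\mu\ln\mu-\mu+1)/(\mu-1)^2$, the integrals are
\begin{align}
&\av\phi=J(\mu),\qquad \av{\phi g}=J(\mu)+3w\,\frac{J(w)-J(\mu)}{\mu-w},\nonumber\\
&4wF_2=\av{\phi^2}=\frac{\mu^2-1-2\mu\ln\mu}{(\mu-1)^3},\qquad
F_0=\frac1{4w\mu},\qquad F_1=F_0-\frac{2C}{\mu}.
\end{align}
As a check of normalization, $8wG$ and $4wF_2$ are the functions $S_{WH}$ and $S_{HH}$ of Ref.~\cite{Deschamps} at $\tan\beta=1$. We use $m_t=163$ GeV and $m_W=80.4$ GeV, for which $S_0=2.31$.

Completing the square in Eq.~\eqref{eq:box} expresses each box through the corresponding penguin,
\begin{align}\label{eq:square}
\delta S_i=A\,(Ch_i+a_r)^2-D_r,\quad
A=\frac{F_2}{C^2},\quad a_r=\frac{C(G+F_1r)}{F_2},\quad D_r=Aa_r^2-F_0r^2 .
\end{align}
We write $a$ and $D$ for the values at $r=0$, so that $Aa=G/C$ and $D=Aa^2=G^2/F_2$. Three properties will be needed.

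First, $1<g<4$ gives $2<G/C<8$.

Second, $A$ increases with $\mH$, while $G/C$, $a$ and $D$ decrease. Indeed, $\mu\,\partial_\mu\phi=-\phi(1-\phi)$ gives
\begin{align}
\frac{d\ln A}{d\ln\mu}=2\Big(\frac{\av{\phi^3}}{\av{\phi^2}}-\frac{\av{\phi^2}}{\av\phi}\Big)>0,\qquad
\frac{d\ln(G/C)}{d\ln\mu}=\frac{\av{\phi^2g}}{\av{\phi g}}-\frac{\av{\phi^2}}{\av\phi}<0 .
\end{align}
The first sign is the Cauchy--Schwarz inequality. The second is Chebyshev's inequality with weight $\phi/(1+x)^2$, since $\phi$ increases and $g$ decreases with $x$. At large mass $A\sim16w\mu/\ln^2\mu$, so $a$ and $D$ tend to zero.

Third, $F_2\le F_1$ implies $F_0F_2-F_1^2\le F_1(F_0-F_1)\le GF_1/\mu$. Inserting this in $F_2(D_r-D)=2GF_1r-(F_0F_2-F_1^2)r^2$ gives
\begin{align}\label{eq:Lr}
L^2\equiv\frac{D_r}{D}\ge1+\theta r,\qquad \theta=\frac{2F_1}{G}\Big(1-\frac r{2\mu}\Big).
\end{align}
From now on we assume $r\le2\mu$, that is $|\rtc|\le2\mH/v$, which at $400$ GeV means $|\rtc|\le3.2$. Then $L\ge1$, and $Aa_r^2\ge D_r$ gives $a_r\ge aL$.

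\subsection{Constraints from $B_s$ mixing and $\epsk$}
Introduce the CKM ratios \cite{PDG}
\begin{align}
\tau=-\frac{V_{ud}^*V_{td}}{V_{us}^*V_{ts}}=\tau_R-i\eta,\qquad
\omega=1-\tau=\omega_R+i\eta,\qquad \tau_R=0.827,\quad\eta=0.364 .
\end{align}
In the standard phase convention $V_{ts}^*V_{td}=-N\tau$, with $N=3.90\times10^{-4}$. We split the kaon penguin into CP-conserving and CP-violating shifts $p$ and $q$, both real, by
\begin{align}
\tau\,Ch_K=\tau_R\,p-i\eta\,q .
\end{align}
The standard rate formulas, with $X=1.462$ and $P_c=0.405$ as in Ref.~\cite{HK}, become
\begin{align}\label{eq:rates}
\Rz=\Big(1+\frac qX\Big)^2,\qquad
\Rp=0.919\,\Big(1+\frac p{\tilde X}\Big)^2+0.081\,\Rz ,
\end{align}
where $\tilde X=2.166$ includes the SM charm contribution. These inputs give ${\cal B}(\kpnn)_{\rm SM}=8.3\times10^{-11}$, so the NA62 result corresponds to $\Rp\simeq1.16\pm0.23$.

The mixing data enter through two real numbers,
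\begin{align}
\Delta_K=\frac{\im(\tau^2\delta S_K)}{\im\tau^2},\qquad
\Delta_B=\frac{\im(\omega\,\delta S_B)}{\eta}=\re\delta S_B+0.47\im\delta S_B ,
\end{align}
on which we impose
\begin{align}\label{eq:hyp}
|\Delta_K|\le\alpha,\qquad \Delta_B\ge-\beta .
\end{align}
Our formulas hold for any positive tolerances $\alpha$ and $\beta$. For numerical values we proceed as follows.

For kaons, $M_{12}^{{\rm NP}*}=G_F^2m_W^2f_K^2\hat B_Km_K\eta_{tt}N^2\tau^2\delta S_K/(12\pi^2)$ and $\epsk^{\rm NP}=0.94\im M_{12}^{\rm NP}/(\sqrt2\,\Delta M_K)$. With $f_K=155.7$ MeV, $\hat B_K=0.76$ and $\eta_{tt}=0.55$,
\begin{align}\label{eq:Knorm}
\epsk^{\rm NP}=0.66\times10^{-3}\,\Delta_K,\qquad
\Delta M_K^{\rm NP}/\Delta M_K^{\rm exp}=3.3\times10^{-3}\re(\tau^2\delta S_K).
\end{align}
The range $|\epsk^{\rm NP}|\le0.2\times10^{-3}$ used in Refs.~\cite{Kumar,HK} thus corresponds to $\alpha=0.30$.

For $B_s$ mesons, the measured $\Delta M_s=17.766(6)~{\rm ps}^{-1}$ \cite{HFLAV} and the SM value $18.23(63)~{\rm ps}^{-1}$ \cite{ABLR} give $0.911\le|1+\delta S_B/S_0|\le1.047$ at $2\sigma$. We allow a new mixing phase of up to $0.04$ rad. This region satisfies $\Delta_B\ge-0.25$ and $|\delta S_B|\le0.25$, so we take $\beta=0.25$.

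We now connect the two meson systems. Since $\sum_jV_{uj}^*(\rho^{u\dagger}V)_{tj}=\rho_{ut}^*=0$, the couplings obey
\begin{align}\label{eq:tri}
\xi_s=\tau\xi_d+\omega\xi_b .
\end{align}
Multiplying by $C\xi_s^*$ and separating real and imaginary parts gives
\begin{align}\label{eq:link}
C|\xi_s|^2=\tau_R\,p+\re(\omega z),\qquad q=\im(\omega z)/\eta .
\end{align}
Equation~\eqref{eq:square} then yields two identities,
\begin{align}
A\,(p+a_r)(q+a_r)&=D_r+\Delta_K,\label{eq:I}\\
A\,(q+a_r)^2&=D_r+\Delta_B+A\,\frac{|\omega|^2}{\eta^2}(\im z)^2 .\label{eq:II}
\end{align}
For the first, square $\tau(Ch_K+a_r)=\tau_R(p+a_r)-i\eta(q+a_r)$ and divide the imaginary part by $\im\tau^2=-2\tau_R\eta$. For the second, put $\zeta=z+a_r$, so that $\im(\omega\zeta)=\eta(q+a_r)$. Then use $[\im(\omega\zeta)]^2-\eta\im(\omega\zeta^2)=|\omega|^2(\im\zeta)^2$, which holds for any complex $\zeta$.

These identities contain the mechanism. By Eq.~\eqref{eq:I}, $\epsk$ allows a large $p$ only if $q+a_r$ is small. By Eq.~\eqref{eq:II}, this reduces the $B_s$ mixing amplitude by about $D_r$ or more, whatever the phases.

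\subsection{$\kpnn$ as a probe of the $H^+$ mass}
Let $m_*$ be the unique mass at which $D=\beta$. Our main result is the following. \emph{For $\mH<m_*$, all couplings that satisfy Eq.~\eqref{eq:hyp} obey}
\begin{align}\label{eq:main}
p\le|p+a_r|-a_r\le p_{\max}\equiv a\left[\frac{1+\alpha/D}{\sqrt{1-\beta/D}}-1\right].
\end{align}
\emph{The value $p=p_{\max}$ is attained. It increases strictly with $\mH$ and diverges at $m_*$. For $\mH\ge m_*$, every $p>0$ is compatible with Eq.~\eqref{eq:hyp}.} No restriction is placed on $\rtt$ or $\rct$.

To prove the bound, note that Eq.~\eqref{eq:II} gives $A(q+a_r)^2\ge DL^2-\beta>0$. Equation~\eqref{eq:I} and $a_r\ge aL$ then give
\begin{align}\label{eq:step}
|p+a_r|-a_r\le\frac{DL^2+\alpha}{\sqrt{A(DL^2-\beta)}}-aL
=aL\left[\frac{1+\alpha/(DL^2)}{\sqrt{1-\beta/(DL^2)}}-1\right].
\end{align}
The bracket is a power series in $1/(DL^2)$ with positive coefficients and no constant term. The right side is therefore largest at $L=1$, which is Eq.~\eqref{eq:main}. The same series shows that $p_{\max}$ equals $a/D=C/G$ times a decreasing function of $D$. Both factors increase with $\mH$.

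For the converse, set $\rtc=0$. Any real $p$ and $z$ with $\sigma\equiv\tau_Rp+\omega_Rz>0$ can be realized, with $q=z$. One takes $\xi_s=\sqrt{\sigma/C}$ and $\xi_b=z/(C\xi_s)$, and solves the two linear equations \eqref{eq:xi} for $\rtt$ and $\rct$. Below $m_*$, the choice
\begin{align}\label{eq:ext}
p=p_{\max},\qquad z=a\big(\sqrt{1-\beta/D}-1\big)
\end{align}
has $\Delta_K=\alpha$ and $\Delta_B=-\beta$. At or above $m_*$, any $p>0$ with $z=-ap/(p+a)$ has $\Delta_K=0$ and $\Delta_B>-D\ge-\beta$. In both cases $|z|\le p$, so $\sigma>0$ follows from $\tau_R>\omega_R$. This completes the proof.

At large mass the relevant constraint is $\Delta M_K$. Allowing a $40\%$ contribution, the theory uncertainty assigned in Ref.~\cite{HK}, Eq.~\eqref{eq:Knorm} gives $\re(\tau^2\delta S_K)\le M\simeq120$. The functions
\begin{align}\label{eq:sub}
(\re\sqrt W)^2=\tfrac12(|W|+\re W),\qquad (\im\sqrt W)^2=\tfrac12(|W|-\re W)
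\end{align}
are subadditive in $W$ by the triangle inequality. Applying the first to $W=\tau^2D_r+\tau^2\delta S_K$ gives $A\tau_R^2(p+a_r)^2\le\tau_R^2D_r+M+\tau_R\eta\alpha$. Since $D_r\le Aa_r^2$, we have at every mass
\begin{align}\label{eq:dMK}
|p+a_r|-a_r\le p_M\equiv\frac1{\tau_R}\sqrt{\frac{M+\tau_R\eta\alpha}{A}} .
\end{align}
This bound decreases to zero as $\mH$ grows.

To pass from amplitudes to rates we also need a limit on $q$. Applying the second function in Eq.~\eqref{eq:sub} to $W=\omega^2D_r+\omega^2\delta S_B$, with $|\delta S_B|\le0.25$, gives $A(q+a_r)^2\le Aa_r^2+0.31$. As $Aa_r>2$, it follows that $|q+a_r|\le a_r+0.078$.

Now take $\mH\ge m_t$ and $|\rtc|\le1$. Then $F_1\le2C<G$ and $a\le0.55$, so $a_r\le a(1+r)<X$. Hence $|X+q|\le X+0.078$, and likewise $|\tilde X+p|\le\tilde X+\min(p_{\max},p_M)$, where $p_{\max}=\infty$ for $\mH\ge m_*$. We arrive at
\begin{align}\label{eq:Rbound}
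\Rz\le1.11,\qquad
\Rp\le0.919\left(1+\frac{\min(p_{\max},p_M)}{\tilde X}\right)^2+0.090 .
\end{align}

\begin{table}[h]
\caption{\label{tab}The bound for $\alpha=0.30$ and $\beta=0.25$, without $m_c\rtc$ terms. The last two columns give $\Rp$ at the point \eqref{eq:ext} and the upper limit \eqref{eq:Rbound}.}
\begin{center}
\begin{tabular}{ccccccc}
\br
$\mH$ (GeV)&$C$&$a$&$D$&$p_{\max}$&$\Rp$ attained&$\Rp$ limit\\
\mr
400&0.118&0.319&0.811&0.21&1.18&1.20\\
600&0.0743&0.231&0.563&0.24&1.21&1.23\\
800&0.0516&0.178&0.424&0.30&1.26&1.28\\
1000&0.0382&0.143&0.335&0.40&1.36&1.38\\
1200&0.0296&0.119&0.274&0.72&1.70&1.72\\
\br
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab} lists the results. Since $D=0.251$ at $1300$ GeV, the critical mass is $m_*\simeq1.3$ TeV. It would move to $2.0$ TeV for $\beta=0.15$.

As an example of the mass window, suppose that $\Rp\ge1.4$, near the upper $1\sigma$ edge of the NA62 result. The table and the monotonicity of $p_{\max}$ exclude all masses from $m_t$ to $1$ TeV. Equation~\eqref{eq:Rbound} also requires $p_M\ge0.42$, or $A<1.0\times10^3$. Therefore
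\begin{align}
\Rp\ge1.4\quad\Longrightarrow\quad 1.0~{\rm TeV}<\mH<24~{\rm TeV}.
\end{align}

Our formulas also account for the scan of Refs.~\cite{Kumar,HK}. With the looser tolerance $\beta=0.335$, or $14.5\%$ of $S_0$, the point \eqref{eq:ext} has $\Rp=1.22$ and $\Rz=0.90$ at $400$ GeV. The critical mass is then $1$ TeV, where Eq.~\eqref{eq:hyp} no longer limits $\Rp$, and $\Rz\to(1-a/X)^2=0.81$. One value of $\beta$ thus reproduces all four features quoted in the Introduction.

\subsection{Anti-correlation with $\kLpnn$ and $\bsmm$}
Let $p>0$. Solving Eq.~\eqref{eq:I} for $q$ gives
\begin{align}\label{eq:anti}
q=\frac{(\Delta_K-F_0r^2)/A-a_rp}{p+a_r}\le-a\,\frac{p-p_0}{p+a},\qquad
p_0=\frac{\alpha C}{G}<\frac\alpha2 .
\end{align}
The inequality holds because $(\alpha/A-a_rp)/(p+a_r)$ decreases with $a_r$. It is an equality for $\rtc=0$ and $\Delta_K=\alpha$. Thus, at any mass, $p>0.15$ forces destructive interference in $\kLpnn$. This threshold corresponds to an excess of about $13\%$ in $\kpnn$. Below $p_0$ there need be no anti-correlation: for $\rct=0$, for instance, $p=q=z\ge0$.

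If the $B_s$ mixing phase has its SM value, $A(z+a_r)^2=D_r+\delta S_B$ is real. Whenever it is positive, as it must be below $m_*$, $z$ is real and Eq.~\eqref{eq:link} gives $z=q$. Then
\begin{align}
{\cal B}(\bsmm)/{\cal B}(\bsmm)_{\rm SM}=(1+q/Y)^2,\qquad Y\simeq0.95,
\end{align}
and the hyperbola \eqref{eq:anti} is the anti-correlation of Refs.~\cite{Kumar,HK}. For $\rtc=0$ and $\epsk^{\rm NP}=0$ it takes the form
\begin{align}
\frac1p+\frac1q=-\frac1{a(\mH)} .
\end{align}
As $a$ is monotonic, the two shifts then determine $\mH$ without knowledge of $\rtt$ or $\rct$. At large $p$ the $\bsmm$ rate approaches $(1-a/Y)^2$ times its SM value. This factor is $0.78$ at $1.3$ TeV and $0.86$ at $2$ TeV.

\subsection{Charm mass terms}\label{sec:mc}
For $\rtc\neq0$ the $W$-$H^+$ box has CKM-enhanced charm mass terms \cite{HK}. With $\chi=\rtc^*/\lambda_t$ and $\kappa_j=m_cV_{cj}/(m_tV_{tj})$, they are
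\begin{align}
\delta S^c_i=2G_1\big(\kappa_s^*\chi\,\xi_s^*+\kappa_j\chi^*\xi_j\big)+2G_0\,\kappa_s^*\kappa_j\,r ,
\end{align}
where $j=d,b$ for $i=K,B$. The functions $G_1$ and $G_0$ follow from $G$ on replacing one or both factors $1/(1+x)$ by $1/(x+m_c^2/m_t^2)$. For $m_c(m_t)=0.62$ GeV one has $|\kappa_s|=0.09$. We bound the effect at $400$ GeV, with values for $1$ TeV in parentheses. We use the range $|\rtt|,|\rtc|\le1$, $|\rct|\le0.3$ of Refs.~\cite{Kumar,HK}, in which $|\xi_b|\le1.09$.

We neglect $\kappa_b$, since $|\kappa_b/\kappa_s|\simeq0.002$. Unitarity then gives $\tau\kappa_d=\kappa_s$. With $T=\kappa_s^*\chi\,\xi_s^*$ and Eq.~\eqref{eq:tri},
\begin{align}
\delta S_B^c=2G_1T,\qquad
\tau^2\delta S_K^c=2G_1\big(\tau^2T+T^*-\kappa_s\chi^*\omega\xi_b\big)+2G_0\tau|\kappa_s|^2r .
\end{align}
Note that $|\im(\tau^2T+T^*)|\le|\tau^2-1||T|$. The $G_1$ terms therefore shift $\Delta_i$ by at most $2G_1|\kappa_s|\sqrt r\,b_i$, where $b_B=1.11|\xi_s|$ and $b_K=1.25|\xi_s|+0.67|\xi_b|$. The $G_0$ term lowers the right side of Eq.~\eqref{eq:I} by $G_0|\kappa_s|^2r/\tau_R<0.1$. This is less than $2D$, so it cannot raise the bound on the modulus of that side.

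Put $L^2=1+y^2$, so that $\sqrt r\le y/\sqrt\theta$ by Eq.~\eqref{eq:Lr}. Repeating the step \eqref{eq:step} gives
\begin{align}\label{eq:mc}
p\le a\,\max_{y\ge0}\left[\frac{1+y^2+\alpha/D+k\,b_K\,y}{\sqrt{1+y^2-\beta/D-k\,b_B\,y}}-\sqrt{1+y^2}\right],\qquad
k=\frac{2G_1|\kappa_s|}{D\sqrt\theta}.
\end{align}
Here $G_1=0.563$ $(0.137)$. The smallest $\theta$ in the range is $0.794$ $(0.556)$, which gives $k=0.140$ $(0.099)$.

It remains to limit $|\xi_s|$, for which Eq.~\eqref{eq:link} gives $|\xi_s|^2\le\tau_Rp/C+|\omega\xi_b\xi_s|$. The NA62 result implies $p\le0.72$ at $2\sigma$, and so $|\xi_s|\le2.5$ $(4.2)$. The radicand in Eq.~\eqref{eq:mc} is then positive, and $p\le0.37$ $(0.54)$. This improves the limit to $|\xi_s|\le1.85$ $(3.65)$, and a second use of Eq.~\eqref{eq:mc} gives
\begin{align}
p\le0.31\ (0.50).
\end{align}
The charm mass can thus raise the corresponding limits on $\Rp$ by at most about $0.1$. This bound is not sharp, because the two shifts were maximized independently. Even so, with our tolerances a $1$ TeV $H^+$ stays below the present $2\sigma$ NA62 limit, $\Rp\simeq1.6$.

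\subsection{A light $H^+$ with $\rcc\neq0$}
The lower mass limit and the anti-correlation depend on the ansatz \eqref{eq:L}. If $\rcc$ is added, $r$ in Eq.~\eqref{eq:box} is replaced by $n_K=\chi_s^*\chi_d$ or $n_B=\chi_s^*\chi_b$, where $\chi_j=(\rtc^*+\rcc^*V_{cj}/V_{tj})/\lambda_t$. The $\chi_j$ also obey Eq.~\eqref{eq:tri}, and for $m_c=0$ they do not enter the $Z$ penguin.

Choose $\xi_b=0$, so that $z=q=0$, and choose $n_B=q'$ real. Then $\tau n_K=\tau_Rp'-i\eta q'$, where $p'$ is free as long as $\tau_Rp'+\omega_Rq'>0$. We find
\begin{align}
\Delta_K=(G+F_1q')\,\frac pC+F_0\,p'q',\qquad \delta S_B=F_0\,q'^2 .
\end{align}
For negative $q'$ the charm box can cancel the top contribution to $\epsk$, at a cost in $B_s$ mixing that is only quadratic in $q'$.

For example, at $400$ GeV the values $p=0.43$, $q'=-0.6$ and $p'=7.86$ give $\Delta_K=0$ and $\Rp=1.40$. They correspond to $|\rct|\simeq0.07$, $|\rcc|\simeq0.11$, $|\rtc|\simeq0.22$ and $|\rtt|\simeq0.003$. The amplitudes of $\kLpnn$ and $B_{s,d}\to\mu^+\mu^-$ keep their SM values. The $B_s$ and $B_d$ mixing amplitudes change by about $3\%$, and $\Delta M_K$ by $5\%$.

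The term of $\Delta_K$ linear in $m_c$ changes sign under $\chi_j\to-\chi_j$. It can therefore be set to zero by a choice of the common phase of the $\chi_j$, which is still free. We have not tested this example against collider searches or other $b\to s$ data.

\section{Conclusions}
For the top-related couplings of the general 2HDM, we reduced the interplay of $K\to\pi\nu\bar\nu$, $\epsk$ and $B_s$ mixing to the identities \eqref{eq:I} and \eqref{eq:II}. They give the bound \eqref{eq:main}, which covers all masses and phases where earlier scans sampled two masses. The sensitivity to a heavy $H^+$ found by Hou and Kumar is a threshold effect: it sets in when $G^2/F_2$ falls below the allowed reduction of $B_s$ mixing. A sizable excess in $\kpnn$ would bound $\mH$ on both sides, and the shift in $\bsmm$ or $\kLpnn$ would test this explanation. With $\rcc\sim0.1$, a light $H^+$ can produce the same excess with neither shift.

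The bound is optimal under Eq.~\eqref{eq:hyp}; further data, such as $B_d$ mixing, can only tighten it. Its numerical values depend on the adopted tolerances and receive higher-order corrections that we have not computed. These matter most near $m_*$ and at the upper end of the mass window.

\end{document}
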